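\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}{Example}
\newcommand{\X}{\mathfrak X}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\co}[1]{\langle #1\rangle}
\title{Patching and the Local-Global Principle for Arbitrary Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $F$ be a function field of characteristic zero and of any dimension over a complete ultrametric field, an affinoid algebra or a Henselian Noetherian local domain. We show that a cubic form over $F$ is isotropic as soon as it vanishes on an $N$-dimensional subspace over every completion, where $N$ depends only on the dimension of $F$. Nothing is assumed about the residue field, or about the rank and the singularities of the form. The analogous statement is false in degree four.
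\end{abstract}
\maketitle

\section*{Introduction}

Using the field patching of \cite{HH}, Harbater, Hartmann and Krashen \cite{HHK} proved a local-global principle for quadratic forms over function fields of curves over complete discretely valued fields. Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS} gave a version for discrete valuations. Mehmeti \cite{M1} moved the method to Berkovich curves, which allows any complete ultrametric base field; see \cite{BDM,BGG} for later developments. In \cite{M2}, as a first step towards patching in higher dimension, she treated neighborhoods of fibers of relative curves.

In these works the patching takes place along a one-dimensional space, and it rests on a factorization in a linear algebraic group acting transitively on the variety. A cubic hypersurface has in general no such group. To our knowledge, the published applications to forms of higher degree concern diagonal forms over curves \cite{Pum}. In higher dimension, the principle with respect to discrete valuations can fail already for quadratic forms \cite{AS}.

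\subsection*{Overview and main results}
We prove a local-global principle for all cubic forms, in every dimension.

For a form $f$ over a field $K$, let $w(f)$ be the largest dimension of a $K$-vector subspace on which $f$ vanishes. Thus $f$ is isotropic if and only if $w(f)\geq1$. For a non-degenerate quadratic form, $w$ is the Witt index. Let $K^q$ be the quadratic closure of $K$, and set $w^q(f)=w(f_{K^q})$.

Let $F$ be a field of characteristic $0$ and of dimension at most $n$ over a Henselian ring $A$, as in Setting \ref{setting}. Examples are:
\begin{itemize}
\item function fields of $n$-dimensional varieties over a complete non-trivially valued ultrametric field, or over the Henselian fields $\OO_x$ of \cite{M2};
\item fields of meromorphic functions on integral strictly affinoid spaces of dimension $n$;
\item the fields $k((T_0,\dots,T_n))$, for any field $k$ of characteristic $0$.
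\end{itemize}
Let $V(F)$ be the set of non-trivial rank one valuations on $F$ which are non-negative on $A$. For $v\in V(F)$, let $F_v$ be the completion.

\begin{thm*}[Corollary \ref{iso}]
There is an integer $N$, depending only on $n$, such that for every cubic form $f$ over $F$,
$$w(f_{F_v})\geq N\ \text{ for all } v\in V(F)\quad\Longrightarrow\quad f\text{ is isotropic over }F.$$
\end{thm*}

This is the case $j=1$ of the following statement, by which $w^q$ is large over $F$ exactly when it is large everywhere locally.

\begin{thm*}[Theorems \ref{main} and \ref{mainq}]
For $n,j\geq1$ there is an integer $N(n,j)$ such that for every cubic form $f$ over $F$,
$$\min_{v\in V(F)}w^q(f_{F_v})\geq N(n,j)\ \Longrightarrow\ w^q(f)\geq j\ \Longrightarrow\ \min_{v\in V(F)}w^q(f_{F_v})\geq j.$$
If the $u$-invariant of $F$ is finite, the same holds for $w$, with a constant that also depends on $u(F)$.
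\end{thm*}

Local isotropy alone is not sufficient, even for curves (Example \ref{exnorm}). The absence of any hypothesis on $f$ is special to low degree. In degree $4$, and in every degree $\geq6$, there are anisotropic forms for which all the $w(f_{F_v})$ are as large as one likes (Example \ref{exquartic}). We do not settle degree $5$ or the case $\operatorname{char}F>0$. Our constants are explicit but very large.

The proof begins with a dichotomy. If $f$ is degenerate in a suitable sense, it is very unstable, and Kempf's theorem \cite{Kem} gives a large rational subspace of zeros. Instability was used in this way to descend linear subspaces by Derksen \cite{Der}; see also \cite{KP}. If $f$ is not degenerate, the local subspaces may still lie in the singular locus. We show that they can be exchanged for subspaces in the smooth locus, uniformly on a compact space $\X$ of places of $F$.

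We then patch. The local objects are polynomial maps to the cubic along which the linearized equation is surjective, in analogy with free rational curves. We choose them so that, wherever several are defined, their linear span lies very nearly in the cubic. This replaces the group action, and a partition of unity gives a global approximate solution. Its precision can be prescribed after its non-degeneracy has been bounded. A Newton argument in the style of Tougeron and Elkik \cite{Elk} then makes it exact.

\subsection*{Organization of the manuscript}
Section \ref{s1} passes from approximate to exact solutions. Section \ref{s2} introduces $\X$ and its covers. Section \ref{s3} is about the geometry of cubic forms. The patching is carried out in Section \ref{s4}, the local-global principles are deduced in Section \ref{s5}, and Section \ref{s6} contains the examples.

\section*{Preliminaries}

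\emph{Valuations.} These are Krull valuations, written additively. We use Abhyankar's inequalities. If a valuation ring of $K$ dominates a Noetherian local domain $R$, then its rational rank plus its residual transcendence degree is at most $\dim R+\operatorname{trdeg}(K/\operatorname{Frac}R)$. In an extension of valued fields, the quotient of the value groups has rational rank at most the transcendence degree.

If $O$ is a valuation ring of $K$ with residue field $\kappa$, the \emph{reduction} of a subspace $\Lambda\subseteq K^r$ is the image of $\Lambda\cap O^r$ in $\kappa^r$. It has the same dimension as $\Lambda$.

\emph{Quadratic forms.} The invariant $u(K)$ is the supremum of the dimensions of anisotropic quadratic forms over $K$. In characteristic $0$, the bound $u(K)\leq u$ passes to residue fields, by lifting. It passes to completions because square classes are open. It also implies:
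\begin{equation}\label{Q}
\begin{gathered}
\text{any $s$ quadratic forms in at least $2^s(d+u)$ variables}\\
\text{vanish on a common subspace of dimension $d$.}
\end{gathered}
\end{equation}
Indeed, one form in $r$ variables vanishes on a subspace of dimension $r'$ with $r'+u\geq(r+u)/2$. Linear forms may be included in \eqref{Q} by squaring them.

\emph{Cubic forms.} We write $f(y)=B(y,y,y)$ with $B$ symmetric and trilinear. A cubic form which is isotropic over a quadratic extension $K(\theta)$ is isotropic over $K$. To see this, let $y+\theta y'$ be a zero. We may assume that $y,y'\in K^r$ are independent and that $f(y')\neq0$. Then $f(y+Ty')$ is a cubic polynomial with a quadratic factor, so it has a root in $K$.

\emph{Dimension.} A cover has \emph{order} at most $n+1$ if each point lies in at most $n+1$ of its members. A compact Hausdorff space has dimension at most $n$ if each open cover has a finite open refinement of order at most $n+1$. This holds if the space is a countable union of closed subsets of dimension at most $n$ (the sum theorem, see \cite{Eng}).

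\section{From approximate to exact solutions}\label{s1}

\begin{set}\label{setting}
Let $A$ be one of the following:
\begin{enumerate}
\item[(a)] a Henselian Noetherian local domain of dimension $a+1\geq1$;
\item[(b)] the valuation ring $k^\circ$ of a Henselian valued field $k$ of rank one, with $a=0$;
\item[(c)] the ring $k^\circ\langle T_1,\dots,T_a\rangle$, where $k$ is a complete non-trivially valued ultrametric field.
\end{enumerate}
Let $F\supseteq A$ be a field of characteristic $0$ and of finite transcendence degree $b$ over $\operatorname{Frac}A$. It need not be finitely generated. Let $n\geq\max(1,a+b)$.

Fix a non-zero $t$ in the maximal ideal of $A$ (of $k^\circ$ in case (c)), taking $t=p$ if the residue characteristic is $p>0$. Then $(A,tA)$ is a Henselian pair, and $A[1/t]$ is a Noetherian $\mathbb Q$-algebra of dimension at most $a$.
\end{set}

Let $\V$ be the set of all valuations of $F$ which are non-negative on $A$, and $\V_0=\{v\in\V:v(t)>0\}$. A \emph{linear system} is a finitely generated $A$-submodule $I$ of $F$. We put $v(I)=\min_{g\in I}v(g)$. For a polynomial or a vector of polynomials $g$ over $F$, the linear system generated by its coefficients is denoted by $\co g$.

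\begin{lm}\label{integral}
Let $I$ and $J\neq0$ be linear systems with $v(I)\geq v(J)$ for all $v\in\V_0$. Then $(I+J)^{k+1}=J(I+J)^k$ for some $k$.
\end{lm}

\begin{proof}
As $t$ is in the Jacobson radical of $A$, the ring of any $v\in\V$ contains that of some element of $\V_0$. So the inequality holds on $\V$. For $0\neq g\in I$, the set $g^{-1}J$ therefore generates the unit ideal of $A[g^{-1}J]$. Hence $g^{i}\in J(I+J)^{i-1}$ for some $i$. Apply this to generators of $I$.
\end{proof}

The next lemma provides our partitions of unity.

\begin{lm}\label{unity}
Let $I_1,\dots,I_h\subseteq P$ be non-zero linear systems. Suppose that for each $v\in\V_0$ there are at least $n+1$ indices $\iota$ with $v(I_\iota)=v(P)$. Then there exist $k\geq1$ and $s_\iota\in I_\iota^k$ such that $\min_\iota v(s_\iota)=v(P^k)$ for all $v\in\V_0$.
\end{lm}

\begin{proof}
Let $X=\operatorname{Proj}\bigoplus_kP^k$, and let $X_0$ be the locus $t=0$. It is a Noetherian space of dimension at most $n$. In case (a), this is because $X$ is integral of dimension at most $n+1$. In cases (b) and (c), $X_0$ is the special fiber of the $t$-adic completion of $X$. This is a flat formal scheme topologically of finite type, whose generic fiber has dimension at most $n$.

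Let $\Omega_\iota\subseteq X_0$ be the complement of the common zero locus of $I_\iota$. By graded prime avoidance, choose successively $s_\iota\in I_\iota^{k_\iota}$, with $k_\iota\geq 1$, as follows. For each $J\subseteq\{1,\dots,\iota-1\}$, the section $s_\iota$ is to vanish at no generic point of $X_0\cap\{s_i=0,\ i\in J\}$ that lies in $\Omega_\iota$.

Given $\iota_0<\dots<\iota_n$, cutting $\Omega_{\iota_0}\cap\dots\cap\Omega_{\iota_n}$ by $s_{\iota_0},\dots,s_{\iota_n}$ in turn lowers the dimension each time, until it is empty. So these sections have no common zero there. The center of any $v\in\V_0$ lies in such an intersection, so $v(s_\iota)=k_\iota v(P)$ for some $\iota$. Finally, replace the $s_\iota$ by powers to make the $k_\iota$ equal.
\end{proof}

\begin{nota}\label{free}
Fix $j\geq1$ and set $e=2n+1$. Let $S_{d,d'}$ be the space of polynomials which are homogeneous of degree $d$ in $x=(x_1,\dots,x_j)$ and of degree $d'$ in $z=(z_0,\dots,z_n)$, over the field under consideration. Set $m=\dim S_{3,2e+n}$.

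For a cubic form $f$ in $r$ variables and $\nu\in S_{1,e}^r$, consider the linear map
$$D_\nu:S_{1,n}^r\longrightarrow S_{3,2e+n},\qquad h\longmapsto\nabla f(\nu)\cdot h=3B(\nu,\nu,h).$$
We call $\nu$ \emph{free} if $D_\nu$ is surjective. A tuple $(\nu_1,\dots,\nu_\ell)$ is \emph{free} if every non-trivial linear combination over the algebraic closure is free. Over $F$, let $\Delta(\nu)$ be the linear system generated by the $m\times m$ minors of $D_\nu$ in the monomial bases.
\end{nota}

\begin{thm}\label{newton}
Let $f$ be a cubic form over $F$ and let $\nu\in S_{1,e}^r$ be free. Suppose that for each $v\in\V_0$ one can multiply $f$ and $\nu$ by elements of $F^\times$ so that
$$v(\co f)=0,\qquad v(\co\nu)\geq0,\qquad v(\co{f(\nu)})\geq2v(t\Delta(\nu)).$$
Then $w(f)\geq j$.
\end{thm}

\begin{proof}
Put $U=\co\nu$, $G=\co fU^2$ and $\Delta=\Delta(\nu)$. The entries of $D_\nu$ lie in $G$, so $\Delta\subseteq G^m$. The inequality
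$$v(\co{f(\nu)}G^{2m})\geq v(t^2\Delta^2GU)$$
is unchanged by scaling $f$ or $\nu$. By hypothesis it thus holds on $\V_0$. Lemma \ref{integral} gives a linear system $P_0\neq0$ with
\begin{equation}\label{err}
\co{f(\nu)}G^{2m}P_0\subseteq t^2\Delta^2GUP_0.
\end{equation}

Put $P=P_0G^m$. Apply Lemma \ref{unity} to $n+1$ copies of $P$, and multiply $P_0$ by a suitable power of $P$. We may then assume that some $g_0,\dots,g_n\in P$ satisfy $\min_iv(g_i)=v(P)$ on $\V_0$. By Lemma \ref{integral}, $P^{k+1}=\sum_ig_iP^k$ for some $k$. Set $q=k+2$. Then $P^d=\sum_ig_i^qP^{d-q}$ whenever $d\geq k+(n+1)q=(n+2)q-2$. Using this $2e+n$ times gives
\begin{equation}\label{gen}
P^{3qe-2}=\sum_{|\beta|=2e+n}g^{q\beta}P^{q(e-n)-2}.
\end{equation}

Let $y(x)=\nu(x,g_0^q,\dots,g_n^q)$. It is a vector of linear forms in $x$ with coefficients in $UP^{qe}$. Set
$$I=t\Delta UP_0P^{qe-1}\subseteq UP^{qe},\qquad J=t\Delta^2GUP_0^2P^{3qe-2}.$$
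Let $\mathbf I$ be the $A$-module of $r$-tuples of linear forms in $x$ with coefficients in $I$. Let $\mathbf J$ be the $A$-module of cubic forms in $x$ with coefficients in $J$. We claim:
\begin{enumerate}
\item $f(y)\in t\mathbf J$;
\item the terms of order $2$ and $3$ of the Taylor expansion of $f$ at $y$, in directions taken from $\mathbf I$, lie in $t\mathbf J$;
\item $\mathbf J\subseteq\nabla f(y)\cdot\mathbf I$.
\end{enumerate}
For (1), the coefficients of $f(y)$ lie in $\co{f(\nu)}G^{2m}P_0^2P^{3qe-2}$, and we use \eqref{err}. For (2), we have $\co fI^3\subseteq\co fUP^{qe}I^2=tJ$. For (3), let $d\in\Delta$ and let $x^\alpha z^\beta$ be a monomial of $S_{3,2e+n}$. By Cramer's rule, $dx^\alpha z^\beta=D_\nu(h)$ for some $h$ with $\co h\subseteq G^{m-1}$. Substitute $z_i=g_i^q$ and multiply by an element of $t\Delta GUP_0^2P^{q(e-n)-2}$. This turns $h$ into an element of $\mathbf I$. By \eqref{gen}, the resulting left-hand sides generate $\mathbf J$.

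Choose generators $c_1,\dots,c_s$ of $\mathbf J$, and $h_i\in\mathbf I$ with $\nabla f(y)\cdot h_i=c_i$. By (1) and (2), there are $\varphi_i\in A[T_1,\dots,T_s]$ with
$$f\Big(y+\sum_iT_ih_i\Big)=\sum_i\big(T_i+t\varphi_i(T)\big)c_i.$$
The system $T_i+t\varphi_i(T)=0$ is \'etale along its solution $T=0$ modulo $t$. So it has a solution in $A$, and we get $y'\in y+\mathbf I$ with $f(y'(x))=0$.

It remains to see that $y':F^j\to F^r$ is injective. As in (2), $\nabla f(y')\cdot h_i-c_i\in t\mathbf J$. By Nakayama's lemma, the $\nabla f(y')\cdot h_i$ generate $\mathbf J$. So a zero of $y'$ is a zero of all elements of $\mathbf J$. Since $J\neq0$, it is the origin.
\end{proof}

\section{Nice covers for a space of places}\label{s2}

\subsection{The space}
A \emph{divisor} is a function $v\mapsto v(I)-v(J)$ on $\V$, where $I$ and $J$ are non-zero linear systems. Divisors form a group which is stable under $\min$ and $\max$. In this section we fix a divisor $\delta$ with $\delta(v)\geq v(t)$ for all $v$.

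For $v\in\V$ with $\delta(v)>0$ and $g\in F$, put
$$\xi_v(g)=\sup\{c/d:\ c,d\in\mathbb Z,\ d>0,\ d\,v(g)\geq c\,\delta(v)\}\in[-\infty,+\infty].$$
Let $\X\subseteq[-\infty,+\infty]^F$ be the set of all the $\xi_v$. For the constructible topology, $\{v:\delta(v)>0\}$ is compact and $v\mapsto\xi_v$ is continuous. So $\X$ is compact and Hausdorff.

For $\xi\in\X$, the sets $\{\xi\geq0\}$ and $\OO_\xi=\{\xi>-\infty\}$ are valuation rings of $F$. As $0\leq\xi(t)\leq1$, we have $A[1/t]\subseteq\OO_\xi$. On the residue field of $\OO_\xi$, the function $\xi$ induces a real valuation which takes the value $1$. We denote the completion by $\HH(\xi)$.

For a non-zero form $f$ over $F$, divide $f$ by one of its coefficients so that all coefficients satisfy $\xi\geq0$. Let $f_\xi$ be the resulting form over $\HH(\xi)$. It is well defined up to a unit.

\begin{lm}\label{fields}
We have $u(\HH(\xi))\leq u(F)$ and $w(f_\xi)\geq\min_{v\in V(F)}w(f_{F_v})$.
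\end{lm}

\begin{proof}
The first part was noted in the Preliminaries. If $\OO_\xi=F$, then $\xi\in V(F)$ and $\HH(\xi)=F_\xi$. Otherwise $\OO_\xi$ has finite positive rank, since it contains $A[1/t]$. So it is contained in the ring of some $v\in V(F)$. Reduce a subspace of zeros over $F_v$ first to the residue field of $v$, and then to that of $\OO_\xi$.
\end{proof}

The following argument is in the spirit of \cite{BG}.

\begin{lm}\label{dim}
The space $\X$ has dimension at most $n$.
\end{lm}

\begin{proof}
Every open cover of $\X$ is refined by the preimage of an open cover of the image $Y$ of a map $\xi\mapsto(\xi(g_1),\dots,\xi(g_s))$. So it suffices to show $\dim Y\leq n$. For $\xi\in\X$, let $p(\xi)$ be the real vector consisting of $1$ and those $\xi(g_i)$ which are finite. By the sum theorem, it suffices to show that the $p(\xi)$ lie in countably many real vector spaces of dimension at most $n+1$.

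The finite values of $\xi_v$ form a subquotient of the value group of $v$. In case (a), the latter has rational rank at most $n+1$. So $p(\xi)$ lies in a subspace of dimension at most $n+1$ defined over $\mathbb Q$. The same applies in cases (b) and (c) if $\xi(t)=0$, because then the ring $\{\xi\geq0\}$ contains $A[1/t]$.

In cases (b) and (c), it remains to treat $\lambda=\xi(t)>0$. Enlarge the list of the $g_i$ by generators of the linear systems defining $\delta$, and fix a transcendence basis $Z$ of $F/\operatorname{Frac}A$. Choose a subfield $k_0\ni t$ of $k$ such that the $g_i$ are algebraic over $\operatorname{Frac}(R)(Z)$. Here, in case (b), $k_0$ is countable and $R=k_0$. In case (c), $k_0$ is the closure of a countable field and $R=k_0\langle T_1,\dots,T_a\rangle$. The value group $\Gamma$ of $k_0$, normalized by $t\mapsto1$, is countable, and $\xi(k_0^\times)=\lambda\Gamma$.

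Let $\mathfrak p=R\cap\{\xi=+\infty\}$. In case (c), $R/\mathfrak p$ is finite over a Tate algebra in $a-\operatorname{ht}\mathfrak p$ variables, in which the polynomials are $\xi$-dense. So in both cases the value group of $\operatorname{Frac}(R/\mathfrak p)$ has rational rank at most $a-\operatorname{ht}\mathfrak p$ modulo $\lambda\Gamma$. The residue field of $\OO_\xi\cap\operatorname{Frac}(R)(Z,g_1,\dots,g_s)$ has transcendence degree at most $\operatorname{ht}\mathfrak p+b$ over $\operatorname{Frac}(R/\mathfrak p)$. Hence the coordinates of $p(\xi)$ have rational rank at most $n$ modulo $\lambda\Gamma$. This means that $p(\xi)\in H+\mathbb R\gamma$, where $H$ is defined over $\mathbb Q$ with $\dim H\leq n$, and $\gamma$ has coordinates in $\mathbb Q\Gamma$.
\end{proof}

\begin{lm}\label{bump}
Let $Z,Z'\subseteq\X$ be closed and disjoint. There is a divisor $\beta\geq0$ such that $\beta(v)=0$ if $\xi_v\in Z$, and $\beta(v)\geq\delta(v)$ if $\xi_v\in Z'$.
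\end{lm}

\begin{proof}
Given $\xi\in Z$ and $\xi'\in Z'$, there is $g\in F^\times$ with $\xi(g)<\xi'(g)$. So some function $\eta\mapsto d\,\eta(g)-c$, with $c,d\in\mathbb Z$ and $d>0$, is negative at $\xi$ and greater than $1$ at $\xi'$. By compactness, a finite maximum of finite minima of such functions is negative on $Z$ and greater than $1$ on $Z'$. Form the same expression in the divisors $d\,v(g)-c\,\delta(v)$, and take its maximum with $0$.
\end{proof}

\subsection{Nice covers}
The following refinements, due to Ostrand \cite{Ost}, take the place of the nice covers of \cite{M1,M2}.

\begin{lm}\label{nice}
For $\ell=1,\dots,2n+1$, let $(V_\iota)_{\iota\in\mathcal I_\ell}$ be a finite open cover of $\X$, the index sets being disjoint. There are closed sets $Z_\iota$ and open sets $U_\iota$, with $Z_\iota\subseteq U_\iota\subseteq V_\iota$, such that:
\begin{enumerate}
\item for each $\ell$, the $U_\iota$ with $\iota\in\mathcal I_\ell$ are pairwise disjoint;
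\item each point of $\X$ lies in at least $n+1$ of the $Z_\iota$.
\end{enumerate}
\end{lm}

\begin{proof}
Take a common open refinement of order at most $n+1$, and a subordinate partition of unity $(\varphi_i)$. Choose distinct $\tau_1,\dots,\tau_{2n+1}$ in $(0,\frac1{n+1})$. For fixed $\ell$ and varying $J\neq\emptyset$, the open sets
$$\{\varphi_i>\tau_\ell\text{ for }i\in J,\quad\varphi_i<\tau_\ell\text{ for }i\notin J\}$$
are disjoint. Assign each of them to some $V_\iota$, $\iota\in\mathcal I_\ell$, which contains it. Let $U_\iota$ be the union of those assigned to $V_\iota$.

At any point, one of the $\varphi_i$ is at least $\frac1{n+1}$, and at most $n$ others are non-zero. So at least $n+1$ of the $\tau_\ell$ differ from all the $\varphi_i$ there, and the point lies in $n+1$ of the $U_\iota$. By compactness, the same holds for suitable closed subsets $Z_\iota$.
\end{proof}

\section{Linear spaces on cubic hypersurfaces}\label{s3}

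In this section $K$ is a field of characteristic $0$, and cubic forms have $r$ variables.

\subsection{Degenerate forms}

\begin{defn}
A cubic form $f$ over $K$ is \emph{$(l,c)$-degenerate} if there are subspaces $\Lambda\subseteq U\subseteq\overline K^r$ with $\dim\Lambda=l$, $\operatorname{codim}U\leq c$ and $B(\Lambda,U,U)=0$.
\end{defn}

Since flag varieties are proper, the $(l,c)$-degenerate forms are the points of a closed cone defined over $\mathbb Q$.

\begin{prop}\label{kempf}
If $f$ is $(l,c)$-degenerate and $l\geq\max(4c,8j)$, then $w(f)\geq j$.
\end{prop}

\begin{proof}
Call \emph{weighting} a basis $(\varepsilon_i)$ of $\overline K^r$ together with integers $(a_i)$, not all zero, such that $B(\varepsilon_i,\varepsilon_{i'},\varepsilon_{i''})=0$ whenever $a_i+a_{i'}+a_{i''}>0$. Its \emph{slope} is $\sum a_i/(\sum a_i^2)^{1/2}$.

Let $\mathrm{GL}_r$ act on pairs consisting of a cubic form and a scalar by $g\cdot(f,s)=(f\circ g^{-1},s\det g)$. Weightings describe the one-parameter subgroups along which $(f,1)$ has a limit, as soon as $\sum a_i\geq0$. The order of contact with the closed invariant subscheme $\{s=0\}$ is $\sum a_i$. By Kempf's theorem \cite[Theorems 3.4 and 4.2]{Kem}, if the order of contact divided by the length takes a positive value, then it attains its maximum at a one-parameter subgroup defined over the perfect field $K$.

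Give weight $1$ to a basis of $\Lambda$, weight $0$ to its completion to a basis of $U$, and weight $-2$ to the remaining vectors. This is a weighting of slope at least $(l-2c)/\sqrt{l+4c}\geq\sqrt{l/8}\geq\sqrt j$. So there is a weighting of slope at least $\sqrt j$ with $\varepsilon_i\in K^r$. By the Cauchy--Schwarz inequality, at least $j$ of its weights are positive. The form $f$ vanishes on the span of the corresponding $\varepsilon_i$.
\end{proof}

\subsection{Moving into the smooth locus}
We first need a regularization lemma of the type used by Schmidt \cite{Sch} and Ananyan--Hochster \cite{AH}. Put $c(M)=2M^23^M$.

\begin{lm}\label{reg}
Let $M\geq1$, and let $\lambda\mapsto q_\lambda$ be a linear map from a $K$-vector space $E$ to the quadratic forms on a $K$-vector space $E'$, both of finite dimension. One of the following holds.
\begin{enumerate}
\item[(i)] There is $E_0\subseteq E$ of dimension $M$ such that $\operatorname{rk}q_\lambda\geq2M$ for all non-zero $\lambda\in E_0\otimes\overline K$.
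\item[(ii)] There are $E_1\subseteq E$ of codimension less than $M$ and $U\subseteq E'$ of codimension at most $c(M)$, such that $q_\lambda|_U=0$ for all $\lambda\in E_1$.
\end{enumerate}
Whenever $E_0$ is as in \textup{(i)}, the common zero locus of the $q_\lambda$, $\lambda\in E_0$, has codimension $M$.
\end{lm}

\begin{proof}
Put $\rho_i=2M^23^{M-i}$. Let $i\leq M$ be maximal such that there is an $i$-dimensional $E_0\subseteq E$ all of whose non-zero elements have rank at least $\rho_i$.

Suppose $i=M$, and let $0\neq\lambda\in E_0\otimes\overline K$. The span of the Galois conjugates of $\lambda$ is defined over $K$, and it is spanned by at most $M$ of them. So $\rho_M\leq M\operatorname{rk}q_\lambda$, which gives (i).

Suppose $i<M$, and let $E_1=\{\lambda\in E:\operatorname{rk}q_\lambda<\rho_{i+1}\}$. By maximality, $E_1$ maps onto $E/E_0$. A sum of three elements of $E_1$ which lies in $E_0$ has rank less than $\rho_i$, so it is zero. Thus $E_1$ is a subspace complementary to $E_0$. Let $q$ have maximal rank among the $q_\lambda$, $\lambda\in E_1$, and let $U$ be its radical. For $\lambda\in E_1$ we have $\operatorname{rk}(q+\tau q_\lambda)\leq\operatorname{rk}q$ for all $\tau$. To first order in $\tau$, this says $q_\lambda|_U=0$. This gives (ii).

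For the last assertion, the gradients of a basis of forms are dependent only on the union of the radicals of the $q_\lambda$, $[\lambda]\in\mathbb P^{M-1}$. This union has codimension greater than $M$. Outside of it, the zero locus is smooth of codimension $M$.
\end{proof}

We call a subspace $\Lambda\subseteq K^r$ \emph{regular} for $f$ if $f|_\Lambda=0$ and $\nabla f$ has no non-trivial zero on $\Lambda\otimes\overline K$.

\begin{prop}\label{smooth}
Let $d,l,u\geq1$, and put
$$M=d(d+1)/2,\qquad c=c(M),\qquad N=c(d)+2^d(l+c+M+u).$$
Let $O$ be a Henselian valuation ring with fraction field $L$ and residue field $K$, where $u(K)\leq u$. Let $f$ be a cubic form over $O$ with $w(f_L)\geq N$, whose reduction $\bar f$ is not $(l,c)$-degenerate. Then $f$ vanishes on a $d$-dimensional subspace of $L^r$ whose reduction is regular for $\bar f$.
\end{prop}

\begin{proof}
Let $\Lambda\subseteq K^r$ be the reduction of an $N$-dimensional subspace of zeros, and let $B$ be the trilinear form of $\bar f$. Apply Lemma \ref{reg}, with $d$ in place of $M$, to the forms $B(\varepsilon,\cdot,\cdot)|_\Lambda$, $\varepsilon\in K^r$.

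In case (i), the zeros of $\nabla\bar f$ have codimension at least $d$ in $\Lambda$. A general $d$-dimensional subspace of $\Lambda$ is then regular, and it lifts inside the given subspace of $L^r$.

In case (ii), these forms span a space of dimension less than $d$ on a subspace of codimension at most $c(d)$ in $\Lambda$. By \eqref{Q}, there is $\Lambda'\subseteq\Lambda$ of dimension $l+c+M$ with
\begin{equation}\label{sing}
B(\Lambda',\Lambda',K^r)=0.
\end{equation}
Apply Lemma \ref{reg} again, to the forms $q_\lambda=B(\lambda,\cdot,\cdot)$ on $K^r$, $\lambda\in\Lambda'$. Case (ii) is impossible, because $\dim(E_1\cap U)\geq l$ would make $\bar f$ degenerate. So we get $E_0\subseteq\Lambda'$ as in (i).

We claim that for general $(p_1,\dots,p_d)\in(K^r)^d$, the map $\lambda\mapsto(B(\lambda,p_i,p_k))_{i,k}$ from $E_0$ to the symmetric $d\times d$ matrices is onto. If it is not onto, there is a symmetric matrix $\gamma\neq0$ such that the forms $\gamma\otimes q_\lambda$, $\lambda\in E_0$, all vanish at $(p_1,\dots,p_d)$. These forms have rank at least $2M$ for $\lambda\neq 0$. So for fixed $\gamma$ this is a condition of codimension $M$. As $[\gamma]$ ranges over $\mathbb P^{M-1}$, the claim follows.

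Write $p(T)=\sum T_ip_i$. Every quadratic form in $T_1,\dots,T_d$ is now of the form $q_\lambda(p(T))$ with $\lambda\in E_0$. So there are $\lambda_i\in E_0$ with $\bar f(p(T))=-3\sum T_iq_{\lambda_i}(p(T))$. Put $y(T)=\sum T_i(p_i+\lambda_i)$. By \eqref{sing},
$$\bar f(y(T))=0,\qquad B(\lambda,y(T),y(T))=q_\lambda(p(T))\quad\text{for }\lambda\in E_0.$$
The components of $\nabla\bar f(y(T))$ therefore span all quadratic forms in $T$. It follows that $y$ is injective with regular image. It also follows that the map $y\mapsto\bar f(y(T))$, from linear maps to cubic forms in $T$, has surjective differential at $y$. By Hensel's lemma, $y$ lifts to a solution of $f(y(T))=0$ over $O$.
\end{proof}

\subsection{Free maps}
Recall Notation \ref{free}.

\begin{lm}\label{generic}
Let $(\nu_1,\dots,\nu_\ell)$ be a free tuple, with $\ell\geq0$. Let $\Lambda$ be a regular subspace of dimension at least $m+\ell$. Then $(\nu_1,\dots,\nu_\ell,\nu)$ is free for all $\nu$ in a dense Zariski open subset of $\Lambda\otimes S_{1,e}$.
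\end{lm}

\begin{proof}
We work over $\overline K$. A monomial of degree $2e+n$ in $z_0,\dots,z_n$ has at most $n$ odd exponents, so it is divisible by the square of a monomial of degree $e$. Cubic forms in $x$ are spanned by cubes. Hence the products $\varphi^2\psi$, with $\varphi\in S_{1,e}$ and $\psi\in S_{1,n}$, span $S_{3,2e+n}$.

Fix $\mu$ in the span of the $\nu_i$, and a linear form $\alpha\neq0$ on $S_{3,2e+n}$. Let $Y$ be the set of $\nu\in\Lambda\otimes S_{1,e}$ with $\alpha\circ D_{\mu+\nu}=0$. Choose $\varphi,\psi$ with $\alpha(\varphi^2\psi)\neq0$. On a coset $\{\nu_0+\lambda\varphi:\lambda\in\Lambda\}$, the points of $Y$ satisfy
$$\alpha\big(\psi\,\partial_if(\mu+\nu_0+\lambda\varphi)\big)=0,\qquad i=1,\dots,r.$$
The parts of degree two in $\lambda$ are $\alpha(\varphi^2\psi)\,\partial_if(\lambda)$, and they have no non-trivial common zero. So $Y$ meets each coset in a finite set, and $\operatorname{codim}Y\geq m+\ell$. The pairs $(\mu,[\alpha])$ form a variety of dimension $\ell+m-1$. The union of all the sets $Y$ is therefore not dense.
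\end{proof}

\section{Patching over nice covers}\label{s4}

\subsection{The parameters}
Given $n,j,u$, we define in turn
\begin{gather*}
R=2n(n+1)^{2n}\dim S_{1,e},\qquad d=2^{R^2+R}(m+2n+u),\\
c=c\big(d(d+1)/2\big),\qquad l=\max(4c,8j).
\end{gather*}
Let $N=N(n,j,u)$ be the integer attached to $d,l,u$ in Proposition \ref{smooth}.

\begin{set}\label{cubic}
In Setting \ref{setting}, assume $u(F)\leq u$. Let $f$ be a cubic form over $F$ which is not $(l,c)$-degenerate, and such that $w(f_{F_v})\geq N$ for all $v\in V(F)$.

Let $\Phi_1,\Phi_2,\dots$ be finitely many integral homogeneous equations, of a common degree $k$, for the cone of $(l,c)$-degenerate forms. Let $\X$ be the space attached to the divisor
$$\delta(v)=v(t)+\min_iv(\Phi_i(f))-k\,v(\co f).$$
\end{set}

By this choice, for each $\xi\in\X$ some $\Phi_i(f_\xi)$ has value at most $1$.

We need to measure freeness. Consider the polynomials $\rho$ over $\mathbb Z$ in the coefficients of $f,\nu_1,\dots,\nu_\ell$ with the following property: for each $i$, some $\rho s_i^{k'}$ lies in the ideal generated by the $m\times m$ minors of $D_{s_1\nu_1+\dots+s_\ell\nu_\ell}$. They form an ideal. Fix a finite set of generators which are homogeneous in $f$. By elimination theory, a tuple is free if and only if some generator does not vanish on it.

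Over a valued field, the \emph{defect} of a tuple is the least value of a generator. By the definition of the ideal:
\begin{equation}\label{defect}
\begin{gathered}
\text{if $f$ and the $\nu_i$ are integral and the least value of the $s_i$ is $0$,}\\
\text{then some $m\times m$ minor of $D_{\sum s_i\nu_i}$ has value at most the defect.}
\end{gathered}
\end{equation}
Over $\HH(\xi)$, defects are taken with respect to $f_\xi$. The empty tuple has defect $0$.

\subsection{A uniform bound}
We obtain uniformity from an ultraproduct, as in \cite{BDLD}.

\begin{prop}\label{uniform}
For every integer $C\geq1$ there is an integer $C'\geq1$ with the following property. Let $\xi\in\X$ and $0\leq\ell\leq2n$. Suppose given at most $(n+1)^{2n}$ integral tuples $(\nu_1,\dots,\nu_\ell)$ over $\HH(\xi)$, each of defect less than $C$. Then there is $\nu\in S_{1,e}^r$, with coefficients of positive value, such that for each of these tuples:
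\begin{enumerate}
\item $(\nu_1,\dots,\nu_\ell,\nu)$ has defect less than $C'$;
\item $f_\xi(\sum s_i\nu_i+s\nu)=f_\xi(\sum s_i\nu_i)$ as polynomials in $s_1,\dots,s_\ell,s,x,z$.
\end{enumerate}
\end{prop}

\begin{proof}
Otherwise, for each $k\geq1$ there is a counterexample with $C'=k$ at some point $\xi_k$. We may assume that $\ell$ and the number of tuples are constant. Let $L$ be a non-principal ultraproduct of the $\HH(\xi_k)$. It is a Henselian valued field, and it comes with a form $f^*$ and with tuples. By Lemma \ref{fields}, $u(L)\leq u$ and $w(f^*)\geq N$.

Let $O\subseteq L$ be the set of elements whose value is bounded below by a real number. It is a Henselian valuation ring. An element of $O$ is non-zero in the residue field $K$ if and only if its value is also bounded above by a real number. Prime numbers have value at most $1$, and so does some $\Phi_i(f^*)$. Thus $\operatorname{char}K=0$, and the reduction of $f^*$ is not $(l,c)$-degenerate. In the same way, the reductions of the tuples are free.

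By Proposition \ref{smooth}, $f^*$ vanishes on a $d$-dimensional subspace with regular reduction. The members of the tuples have at most $R$ coefficient vectors $p\in L^r$ in all. By \eqref{Q}, the subspace contains a subspace $\Lambda$ of dimension $m+2n$ on which all the forms $B(p,p',y)$ and $B(p,y,y)$ vanish. Every $\nu\in\Lambda\otimes S_{1,e}$ then satisfies (2).

The reduction of $\Lambda$ is regular. By Lemma \ref{generic}, there is $\nu\in(\Lambda\cap O^r)\otimes S_{1,e}$ such that all the extended tuples have free reduction. Multiplying by a power of an element of value $1$, we make the coefficients of $\nu$ of positive value. The extended tuples have defect less than some real number. So for some large $k$, the $k$-th component of $\nu$ has the required properties, a contradiction.
\end{proof}

\subsection{Patching}
Starting with $C_0=1$, let $C_{\ell+1}$ be the constant attached to $C_\ell$ by Proposition \ref{uniform}. Set $C=C_{2n+1}$ and $E=2C+2$. Note that $C$ is fixed before the precision $E$.

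A tuple $(\nu_1,\dots,\nu_\ell)$ with coefficients in $F$ is \emph{good at $\xi$} if:
\begin{itemize}
\item its coefficients satisfy $\xi>0$;
\item its image over $\HH(\xi)$ has defect less than $C_\ell$;
\item all coefficients of $f_\xi(\sum s_i\nu_i)\in\HH(\xi)[s,x,z]$ have value greater than $E$.
\end{itemize}
This is an open condition on $\xi$. Indeed, the inequalities are strict, and the value of the factor normalizing $f$ varies continuously.

\begin{prop}\label{layers}
For $\ell=1,\dots,2n+1$, there are a finite open cover $(V_\iota)_{\iota\in\mathcal I_\ell}$ of $\X$ by non-empty sets, and elements $\nu_\iota\in S_{1,e}^r$ over $F$, with the following property. For all $\ell$ and all $\iota_1\in\mathcal I_1,\dots,\iota_\ell\in\mathcal I_\ell$, the tuple $(\nu_{\iota_1},\dots,\nu_{\iota_\ell})$ is good at each point of $\overline{V_{\iota_1}}\cap\dots\cap\overline{V_{\iota_\ell}}$.
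\end{prop}

\begin{proof}
We construct the covers in turn, so that the closures in each have order at most $n+1$. Suppose that the first $\ell\geq0$ are constructed, and let $\xi\in\X$. At most $(n+1)^\ell$ sequences $(\iota_1,\dots,\iota_\ell)$ satisfy $\xi\in\bigcap_i\overline{V_{\iota_i}}$. Apply Proposition \ref{uniform} to their tuples.

The image of $\OO_\xi$ is dense in $\HH(\xi)$. So we obtain $\nu$ over $F$ such that all the extended tuples are good at $\xi$. They remain good on an open neighborhood of $\xi$, which we may take disjoint from the earlier $\overline{V_\iota}$ not containing $\xi$. By Lemma \ref{dim}, these neighborhoods have a finite open refinement of order at most $n+1$. Shrink it to an open cover whose closures lie in its members.
\end{proof}

\begin{thm}\label{patch}
In Setting \ref{cubic}, we have $w(f)\geq j$.
\end{thm}

\begin{proof}
Apply Lemma \ref{nice} to the covers of Proposition \ref{layers}. Let $\beta'_\iota$ be given by Lemma \ref{bump} for $Z_\iota$ and $\X\setminus U_\iota$. Consider the divisors
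$$\beta_\iota(v)=E\beta'_\iota(v)+\max\big(0,-v(\co{\nu_\iota})\big)\geq0.$$
If $\xi_v\in Z_\iota$, then $\beta_\iota(v)=0$, since the coefficients of $\nu_\iota$ have positive value on $V_\iota$. Write $\beta_\iota(v)=v(I_\iota)-v(P)$ with a common $P$. Replacing $P$ by $P+\sum I_\iota$, we may assume $I_\iota\subseteq P$. By Lemma \ref{nice}(2), Lemma \ref{unity} applies. It gives $s_\iota\in F$, not all zero, with
$$v(s_\iota)-\min_{\iota'}v(s_{\iota'})\geq\beta_\iota(v)\qquad\text{for all }v\in\V_0.$$
We check that $\nu=\sum_\iota s_\iota\nu_\iota$ satisfies the hypotheses of Theorem \ref{newton}.

Let $v\in\V_0$ and $\xi=\xi_v$. Scale $f$ and the $s_\iota$ so that $v(\co f)=0=\min v(s_\iota)$. If $\xi\notin U_\iota$, then
\begin{equation}\label{tail}
v(s_\iota)>0\qquad\text{and}\qquad v(\co{s_\iota\nu_\iota})\geq E\delta(v).
\end{equation}
Let $\mu$ be the sum of the $s_\iota\nu_\iota$ with $\xi\in U_\iota$. It involves at most one index from each $\mathcal I_\ell$. So $\mu$ is a linear combination of a tuple of length $2n+1$ which is good at $\xi$. By \eqref{tail}, the least value of the coefficients of this combination is $0$. By goodness and \eqref{defect},
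$$v(\co\mu)\geq0,\qquad v(\Delta(\mu))<C\delta(v),\qquad v(\co{f(\mu)})\geq E\delta(v).$$
Since $v(\co{\nu-\mu})\geq E\delta(v)$ and $E>C$, the same three inequalities hold for $\nu$. In particular, $\nu$ is free. As $v(t)\leq\delta(v)$, we conclude that
$$v(\co{f(\nu)})\geq(2C+2)\delta(v)\geq2v(t\Delta(\nu)).\qedhere$$
\end{proof}

\section{The local-global principles}\label{s5}

Let $F$ be as in Setting \ref{setting}, and let $f$ be any cubic form over $F$.

\begin{thm}\label{main}
Suppose $u(F)\leq u$. If $w(f_{F_v})\geq N(n,j,u)$ for all $v\in V(F)$, then $w(f)\geq j$.
\end{thm}

\begin{proof}
If $f$ is $(l,c)$-degenerate, apply Proposition \ref{kempf}. Otherwise apply Theorem \ref{patch}.
\end{proof}

We now drop the assumption on $u(F)$. Set $N(n,j)=N(n,j,1)$.

\begin{thm}\label{mainq}
If $w^q(f_{F_v})\geq N(n,j)$ for all $v\in V(F)$, then $w^q(f)\geq j$. Conversely, $w^q(f_{F_v})\geq w^q(f)$ for all $v$.
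\end{thm}

\begin{proof}
The field $F^q$ satisfies Setting \ref{setting} with the same $A$ and $n$, and $u(F^q)=1$. Any $v'\in V(F^q)$ restricts to some $v\in V(F)$. The completion of $F^q$ at $v'$ is quadratically closed and contains $F_v$, so it contains a copy of $(F_v)^q$. Hence Theorem \ref{main} applies to $F^q$. The converse holds because $F^q$ embeds in $(F_v)^q$ over $F$.
\end{proof}

Isotropy of cubic forms descends along quadratic extensions. Taking $j=1$, we obtain:

\begin{cor}\label{iso}
If $w^q(f_{F_v})\geq N(n,1)$ for all $v\in V(F)$, then $f$ is isotropic over $F$. This holds in particular if $w(f_{F_v})\geq N(n,1)$ for all $v\in V(F)$.
\end{cor}

As for quadratic forms, this bounds the number of variables of anisotropic forms. The bound is linear in the local one.

\begin{cor}
Suppose that for all $v\in V(F)$, every cubic form in more than $\gamma$ variables over $(F_v)^q$ is isotropic. Put $N=N(n,1)$. Then every cubic form over $F$ in at least $2^{N^2+2N}(\gamma+2)$ variables is isotropic.
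\end{cor}

\begin{proof}
Over $(F_v)^q$, let $p_1,\dots,p_i$ be a basis of a subspace of zeros, with $0\leq i<N$. Require $y$ to lie in a fixed complement, and impose $B(p_k,p_{k'},y)=B(p_k,y,y)=0$. These are at most $N^2+2N$ equations of degree at most two. By \eqref{Q} they hold on a subspace of dimension $\gamma+1$, in which $f$ has a non-trivial zero $p_{i+1}$. So $w^q(f_{F_v})\geq N$, and Corollary \ref{iso} applies.
\end{proof}

\section{Examples}\label{s6}

Let $k=\mathbb R(\sigma_1,\sigma_2,\dots)((t))$ and $A=k^\circ$. Let $F$ be the function field of the Tate curve $\mathbb G_m/t^{\mathbb Z}$, so that $n=1$. The curve has a smooth $k$-point. Hence $F$ is formally real, and the forms $\sum\sigma_iy_i^d$ with $d\geq2$ are anisotropic over $F$ in any number of variables. In particular, no bound on the number of variables ensures that a cubic form over $F$ is isotropic.

We use a standard source of locally trivial extensions. For $h\geq2$, the map $\mathbb G_m/t^{h\mathbb Z}\to\mathbb G_m/t^{\mathbb Z}$ gives a cyclic extension $F_h/F$ of degree $h$. It is a local isomorphism of Berkovich curves. Each $v\in V(F)$ comes from a non-rigid point if it is non-trivial on $k$, and from a closed point otherwise. So $F_h\otimes_FF_v\cong F_v^h$ for all $v\in V(F)$.

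\begin{ex}\label{exnorm}
The norm form of $F_3/F$ is an anisotropic cubic form. Over each $F_v$ it is a product of three independent linear forms, so $w=2$ there. The integer $N$ of Corollary \ref{iso} can therefore not be replaced by $1$ or $2$.
\end{ex}

\begin{ex}\label{exquartic}
Write $F_2=F(\sqrt\alpha)$. For any $N\geq1$, consider the quartic form
$$f=\sum_{i=1}^N\big(y_i^2-\alpha\,y_{N+i}^2\big)^2.$$
It is anisotropic, since $F$ is formally real and $\alpha$ is not a square. Over each $F_v$, it vanishes on the $N$-dimensional subspace given by $y_i=\sqrt\alpha\,y_{N+i}$. For $d\geq6$, the form $f\cdot\sum_{i=1}^{2N}\sigma_iy_i^{d-4}$ has the same two properties. So Corollary \ref{iso} has no analogue in degree $4$, or in any degree $d\geq6$.
\end{ex}

\end{document}
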